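\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\up}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\bwe}{\bigwedge\nolimits}
\newcommand{\bve}{\bigvee\nolimits}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\rpt}{\mathsf{pt}_R}
\newcommand{\fa}{\mathsf{Filt}_{\mathcal{A}}}
\newcommand{\fe}{\mathsf{Filt}_{\mathcal{E}}}
\newcommand{\fse}{\mathsf{Filt}_{\mathcal{SE}}}

\title{Raney extensions of frames: a direct approach to spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

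\begin{document}
\maketitle

\begin{abstract}
Suarez proved that topological spaces and Raney extensions of frames are related by an idempotent dual adjunction, which fixes exactly the $T_0$ spaces and restricts to Raney duality. We give a short proof from the definitions. It needs no representation by filters, no sublocales, and no theorem on extending frame maps. The universal property of the spectrum comes from one observation: a point splits the coframe into a principal upset and a principal downset.

The same splitting shows that a single meet decides whether a prime of a frame $L$ is a point of a given Raney extension of $L$. From this we recover Suarez's description of the spectra over $L$. They are the subspaces between the $T_D$ spectrum $\pt_D(L)$ and the classical spectrum $\pt(L)$, and these two bounds are attained by the smallest and the largest extension.
\end{abstract}

\tableofcontents

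\section{Introduction}

A $T_0$ space $X$ is not in general determined by its frame of opens $\Om(X)$, but it is determined by the inclusion of $\Om(X)$ in the lattice $\ca{U}(X)$ of saturated sets. This is the basis of the \emph{Raney duality} of Bezhanishvili and Harding \cite{BH}. The pointfree versions of such inclusions are the \emph{Raney extensions} $(L,C)$ of Suarez \cite{Sua}. The main theorem of \cite{Sub}, Theorem 3.9 there, extends Raney duality to an idempotent adjunction
\[
\Om_R:\bd{Top}\leftrightarrows\bd{Raney}^{op}:\rpt
\]
whose fixed spaces are the $T_0$ spaces. The purpose of this note is to give a simpler proof of this theorem, and of the description of the spectra over a fixed frame that accompanies it. The statements are Suarez's, and our contribution lies in the proofs.

\medskip

The argument in \cite{Sub} goes through filters. Points of $C$ are characterized by completely prime filters of $L$, and this is used to make $\rpt$ a functor. The universal property is then obtained by describing $\ca{U}(X)$ through neighborhood filters and applying a theorem from \cite{Sua} on when a frame map extends to a morphism of Raney extensions. The adjunction also appears in the revised version of \cite{Sua}. More recently, Prezado and Suarez \cite{PS} have placed it in a general theory of concrete categories over $\bd{Frm}$. There it follows from the theorem of Porst and Tholen on dualizing objects \cite{PT}, once the required cartesian liftings have been verified.

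\medskip

We work inside $C$ instead. A morphism $f:(L,C)\to\Om_R(X)$ and a point $x\in X$ give two elements
\[
j=\bwe\{c\in C:x\in f(c)\},\qquad p=\bve\{a\in L:x\notin f(a)\},
\]
and $C$ is the disjoint union of $\up j$ and $\da p$. Hence $j$ is a point of $(L,C)$, and $x\mapsto j$ is the continuous map corresponding to $f$. This computation, Lemma \ref{l:universal}, is the only lemma needed for the adjunction. No frame map has to be extended, and functoriality and naturality need no separate verification. Decompositions of a lattice of this kind go back to Whitman \cite{Wh}, and the formula for $p$ is the familiar one from the adjunction between frames and spaces (see \cite{PP}). The identification of the fixpoints was already elementary, and for it we follow \cite[Lemmas 3.6 and 3.7]{Sub}.

\medskip

Recording a point by $p$ rather than by $j$ also simplifies the study of the spectra over a fixed frame $L$. A prime $p\in L$ turns out to be a point of $(L,C)$ precisely when the meet in $C$ of $\{a\in L:a>p\}$ differs from $p$. With the meet taken in $L$, this is the condition defining the $T_D$ spectrum of Banaschewski and Pultr \cite{BP}. The inclusions
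\[
\pt_D(L)\se\rpt(L,C)\se\pt(L)
\]
follow at once. To realize an intermediate subspace, we require the extension to preserve one meet for each unwanted prime. This replaces the calculations with generated sublocales of the frame of filters in \cite[Section 3.1]{Sub}. The later results of that paper, on separation axioms and exact sublocales, are not treated here.

\section{Background}

\subsection{Frames and spaces}

We refer to \cite{PP} for frames and coframes. We use the standard fact that a complete lattice is a frame if and only if it has a Heyting implication $\to$. A coframe map $h$ preserves all meets and finite joins, and we write $h^*$ for its left adjoint.

An element $j$ of a complete lattice $C$ is \emph{completely join-prime} if $C\sm\up j$ is closed under all joins. Dually, $p$ is \emph{completely meet-prime} if $C\sm\da p$ is closed under all meets. A downset is closed under all joins exactly when it is principal, and dually. So the equation
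\begin{equation}\label{e:split}
C\sm\up j=\da p
\end{equation}
defines a bijection $j\leftrightarrow p$ between the elements of these two kinds.

An element $p\neq 1$ of a frame $L$ is \emph{prime} if $L\sm\da p$ is closed under binary meets. The \emph{spectrum} $\pt(L)$ is the set of primes, with open sets $\{p:a\nleq p\}$ for $a\in L$. We put
\[
A_p=\{a\in L:a>p\}.
\]
A prime $p$ is \emph{covered} if $\bwe A_p\neq p$. The covered primes form the subspace $\pt_D(L)$, the \emph{$T_D$ spectrum} of \cite{BP}.

For a space $X$, the members of $\ca{U}(X)$ are the \emph{saturated} sets, that is, the intersections of open sets. Equivalently, they are the upsets of the specialization preorder. Thus $\ca{U}(X)$ is closed under all unions and intersections, and $\up x$ is its least member containing the point $x$. The space is $T_0$ if and only if $x\mapsto\up x$ is injective.

\subsection{Exact and strongly exact meets}

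For a subset $A$ of a frame $L$ and $u\in L$, write $A\vee u=\{a\vee u:a\in A\}$. The set $A$, or its meet, is called
\begin{itemize}
\item \emph{exact} if $\bwe(A\vee u)=(\bwe A)\vee u$ for every $u\in L$;
\item \emph{strongly exact} if $(\bwe A)\to y=y$ whenever $y\in L$ satisfies $a\to y=y$ for all $a\in A$.
\end{itemize}
See \cite{BPP,MPS} for these notions. We write $\ca{E}$ and $\ca{SE}$ for the two collections of subsets. A set with a least element is clearly strongly exact. For a prime $p$ we have $a\to p=p$ if and only if $a\nleq p$, and therefore
\begin{equation}\label{e:prime}
L\sm\da p\ \text{ is closed under strongly exact meets.}
\end{equation}

\subsection{Raney extensions}

A \emph{Raney extension} $(L,C)$ of a frame $L$ consists of a coframe $C$ containing $L$ as a subposet, subject to two conditions. Every element of $C$ is a meet of elements of $L$, and the inclusion preserves all joins, finite meets and strongly exact meets. We write $\bwe^L$ and $\bwe^C$ when the two meets must be distinguished. The morphisms $(L,C)\to(M,D)$ of the category $\bd{Raney}$ are the coframe maps $C\to D$ that restrict to frame maps $L\to M$.

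For a space $X$, put $\Om_R(X)=(\Om(X),\ca{U}(X))$. Applying \eqref{e:prime} to the primes $X\sm\overline{\{x\}}$ shows that strongly exact meets of opens are intersections, so this pair is a Raney extension. Setting $\Om_R(g)=g^{-1}$ for continuous $g$ gives a functor $\Om_R:\bd{Top}\to\bd{Raney}^{op}$.

We describe the \emph{Raney algebras} of \cite{BH} in the same notation, replacing an interior operator by its set of fixpoints. They are the pairs $(L,C)$ in which $C$ is a completely distributive complete lattice, join-generated by its completely join-prime elements, and $L$ is a meet-generating subset closed under all joins and finite meets. Their morphisms $(L,C)\to(M,D)$ are the complete lattice homomorphisms $C\to D$ sending $L$ into $M$. \emph{Raney duality} says that $\Om_R$ is a dual equivalence from $T_0$ spaces to Raney algebras. We will obtain this rather than assume it.

\section{Spectra of Raney extensions}

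The \emph{points} of a Raney extension $(L,C)$ are the completely join-prime elements of $C$. For $c\in C$, let $\varphi(c)$ be the set of points below $c$. The map $\varphi$ turns meets into intersections and, by the definition of a point, joins into unions. So the sets $\varphi(a)$ with $a\in L$ form a topology on the set of points. The resulting space is the \emph{spectrum} $\rpt(L,C)$. Since $L$ meet-generates $C$, the sets $\varphi(c)$ with $c\in C$ are exactly its saturated sets. Thus
\[
\varphi:(L,C)\to\Om_R(\rpt(L,C))
\]
is a morphism, and it is onto in both components. We call $(L,C)$ \emph{spatial} if every element of $C$ is a join of points.

\begin{lemma}\label{l:universal}
For every morphism $f:(L,C)\to\Om_R(X)$ there is a unique continuous map $g:X\to\rpt(L,C)$ with $f=g^{-1}\circ\varphi$, that is, with
\begin{equation}\label{e:transpose}
g(x)\leq c\iff x\in f(c)\qquad(x\in X,\ c\in C).
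\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in X$. As $f$ preserves all meets, exactly one element of $C$ satisfies \eqref{e:transpose}, namely $g(x)=\bwe\{c\in C:x\in f(c)\}$. Put
\[
p=\bve\{a\in L:x\notin f(a)\}.
\]
As $f$ preserves the joins of $L$, we have $x\notin f(p)$, and so $c\leq p$ implies $x\notin f(c)$. Conversely, let $x\notin f(c)$. Since $c$ is a meet of elements of $L$, one of these elements $a$ has $x\notin f(a)$, and then $c\leq a\leq p$. Hence $C\sm\up g(x)=\da p$, so $g(x)$ is a point. The map $g$ is continuous because $g^{-1}(\varphi(a))=f(a)$ is open for $a\in L$.
\end{proof}

We call $g$ the \emph{transpose} of $f$.

\begin{theorem}[{\cite[Theorem 3.9]{Sub}}]\label{t:main}
The functor $\Om_R:\bd{Top}\to\bd{Raney}^{op}$ has a right adjoint $\rpt$, acting on morphisms by $h\mapsto h^*$. The counit is $\varphi$, and the unit is $\psi_X:x\mapsto\up x$. The adjunction is idempotent, its fixpoints are the $T_0$ spaces and the spatial Raney extensions, and its restriction to these is Raney duality.
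\end{theorem}

\begin{proof}
\emph{Adjointness.} Lemma \ref{l:universal} says that $\varphi$, read in $\bd{Raney}^{op}$, is a universal arrow from $\Om_R$ to $(L,C)$. Having such an arrow for each object is one of the equivalent definitions of a right adjoint with counit $\varphi$ \cite[IV.1, Theorem 2]{ML}. This right adjoint sends a morphism $h$ to the transpose of $\varphi\circ h$, and the unit at $X$ is the transpose of the identity of $\Om_R(X)$. By \eqref{e:transpose}, these maps are $y\mapsto h^*(y)$ and $x\mapsto\up x$.

\emph{Fixpoints.} A point $S$ of $\Om_R(X)$ is the union of the sets $\up x$ with $x\in S$, so it is one of them. Hence $\psi_X$ is onto. Also, every open $U\se X$ equals $\psi_X^{-1}(\varphi(U))$. So $\psi_X$ is a homeomorphism if and only if it is injective, that is, if and only if $X$ is $T_0$. The morphism $\varphi$ is onto in both components, so it too is an isomorphism if and only if it is injective. Since $c$ and $\bve\varphi(c)$ always have the same image under $\varphi$, injectivity is equivalent to $c=\bve\varphi(c)$ for all $c\in C$, which is spatiality.

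\emph{Idempotence.} Each $\Om_R(X)$ is spatial, as saturated sets are unions of sets $\up x$. Each $\rpt(L,C)$ is $T_0$, as a point is the meet of the elements of $L$ above it. So both functors take their values among the fixpoints.

\emph{Raney duality.} A spatial Raney extension is isomorphic to some $\Om_R(X)$, so it is a Raney algebra. Conversely, the construction of $\varphi$ applies unchanged to a Raney algebra. There $\varphi$ is injective, so it identifies the algebra with some $\Om_R(X)$. The objects therefore agree. By Lemma \ref{l:universal}, every morphism of $\bd{Raney}$ into $\Om_R(X)$ has the form $g^{-1}\circ\varphi$, and so preserves all joins as well as all meets. Thus the morphisms agree too, and the equivalence between the fixpoints is Raney duality.
\end{proof}

\begin{remark}
Lemma \ref{l:universal} uses neither the distributivity of $C$ nor the preservation of strongly exact meets. The same proof therefore gives the adjunction for all pairs $(L,C)$ where $C$ is a complete lattice and $L$ is a meet-generating subset closed under all joins and finite meets. It also applies to the more restrictive notion of Raney extension adopted in \cite{BRSW}.
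\end{remark}

\subsection{The spectra over a fixed frame}

The proof of the adjunction is complete. We now fix a frame $L$ and determine the spectra of its Raney extensions, using the other half of the splitting \eqref{e:split}.

\begin{lemma}\label{l:test}
For a Raney extension $(L,C)$, the assignment $j\mapsto p$ of \eqref{e:split} is a homeomorphism from $\rpt(L,C)$ onto the subspace
\[
\{p\in\pt(L):\bwe^C A_p\neq p\}
\]
of $\pt(L)$.
\end{lemma}

\begin{proof}
We show that the displayed set consists of the completely meet-prime elements of $C$. Such an element $p$ is a meet of elements of $L$, so it is one of them. It is prime in $L$ because finite meets in $L$ and $C$ agree, and $\bwe^C A_p\neq p$ because no member of $A_p$ is below $p$.

Conversely, let $p\in\pt(L)$ satisfy $\bwe^C A_p>p$, and let $c_i\in C$ be elements with $c_i\nleq p$. Each $p\vee c_i$ is strictly above $p$, so it is a meet of members of $A_p$. By the coframe law,
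\[
p\vee\bwe^C_i c_i=\bwe^C_i(p\vee c_i)\geq\bwe^C A_p>p,
\]
and so $\bwe^C_i c_i\nleq p$. Finally, the open sets correspond because $j\leq a$ if and only if $a\nleq p$.
\end{proof}

From now on we regard $\rpt(L,C)$ as this subspace of $\pt(L)$. To prescribe it, we build extensions that preserve chosen meets. Call a collection $\ca{A}$ of subsets of $L$ \emph{stable} if $\ca{SE}\se\ca{A}\se\ca{E}$ and $A\vee u\in\ca{A}$ for all $A\in\ca{A}$ and $u\in L$. The next lemma supplies the examples. Its first two items are known (see \cite{BPP,MPS} and \cite[Lemma 5.5]{Sub}), and the third uses the case distinction of \cite[Lemma 3.12]{Sub}.

\begin{lemma}\label{l:stable}
The following collections are stable:
\begin{enumerate}
\item $\ca{SE}$;
\item $\ca{E}$;
\item $\ca{SE}\cup\{A_p:p\in Z\}$, for any $Z\se\pt(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u,y\in L$, and put $w=u\to y$ and $z=w\to y$. For every $a\in L$ we have $(a\vee u)\to y=(a\to y)\wedge w$, and we claim that
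\begin{equation}\label{e:heyting}
(a\vee u)\to y=y\iff a\to z=z.
\end{equation}
If the left side holds, then $a\to z=w\to(a\to y)=w\to((a\to y)\wedge w)=z$. If the right side holds, then $a\to y\leq a\to z=w\to y$, so $(a\to y)\wedge w\leq y$, and the reverse inequality is automatic.

Now let $A$ be strongly exact with meet $m$. By \eqref{e:heyting}, any $y$ with $(a\vee u)\to y=y$ for all $a\in A$ also has $(m\vee u)\to y=y$. This applies to $y=b\to(m\vee u)$, where $b=\bwe(A\vee u)$, and gives $y=1$. Hence $b=m\vee u$. So $A$ is exact and $A\vee u$ is strongly exact.

(2) By (1), $\ca{SE}\se\ca{E}$. If $A$ is exact, then for all $u,v\in L$ we have
\[
\bwe(A\vee u\vee v)=(\bwe A)\vee u\vee v=\bigl(\bwe(A\vee u)\bigr)\vee v.
\]

(3) If $u\leq p$, then $A_p\vee u=A_p$ and $(\bwe A_p)\vee u=\bwe A_p$. If $u\nleq p$, then $p\vee u\in A_p$. In that case $A_p\vee u$ has the least element $p\vee u=(\bwe A_p)\vee u$, and so is strongly exact. Together with (1), this proves the claim.
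\end{proof}

Let $\fa(L)$ be the set of filters $F$ of $L$, the improper one included, such that $\bwe A\in F$ whenever $A\in\ca{A}$ and $A\se F$. We order it by inclusion. This is the order dual of the usual construction of a frame from a coverage \cite[II.2.11]{Jo}; the case $\ca{A}=\ca{E}$ goes back to Bruns and Lakser \cite{BL}. We identify $a\in L$ with its principal filter, so that $F\leq a$ in $\fa(L)^{op}$ means $a\in F$.

\begin{lemma}\label{l:construct}
If $\ca{A}$ is stable, then $(L,\fa(L)^{op})$ is a Raney extension, and the inclusion of $L$ preserves the meet of every $A\in\ca{A}$.
\end{lemma}

\begin{proof}
The set $\fa(L)$ contains the principal filters and is closed under intersections. For $F,G\in\fa(L)$, consider the filter
\[
H=\{a\in L:a\vee u\in F\text{ for all }u\in G\}.
\]
If $A\in\ca{A}$ and $A\se H$, then stability gives $(\bwe A)\vee u=\bwe(A\vee u)\in F$ for all $u\in G$. So $H\in\fa(L)$. For any filter $K$ we have $K\cap G=\{a\vee u:a\in K,\ u\in G\}$, so $K\cap G\se F$ if and only if $K\se H$. Thus $\fa(L)$ has a Heyting implication, and its opposite is a coframe.

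Joins in this coframe are intersections, so the joins of $L$ are preserved. The meet of a set $B\se L$ is the least member of $\fa(L)$ containing $B$. If $B$ is finite or belongs to $\ca{A}$, this is the principal filter of $\bwe^L B$, so these meets are preserved. If $B\in\fa(L)$, it is $B$ itself, so $L$ meet-generates the coframe.
\end{proof}

\begin{theorem}[{\cite[Lemma 3.14 and Theorem 3.20]{Sub}}]\label{t:interval}
A subspace $Y\se\pt(L)$ is the spectrum of a Raney extension of $L$ if and only if it contains $\pt_D(L)$. Moreover,
\[
\rpt(L,\fe(L)^{op})=\pt_D(L),\qquad \rpt(L,\fse(L)^{op})=\pt(L).
\]
\end{theorem}

\begin{proof}
We use the criterion of Lemma \ref{l:test} throughout. In any Raney extension $(L,C)$ we have $p\leq\bwe^L A_p\leq\bwe^C A_p$, so every covered prime is a point.

Conversely, let $\pt_D(L)\se Y\se\pt(L)$. Put
\[
\ca{A}=\ca{SE}\cup\{A_p:p\in\pt(L)\sm Y\},\qquad C=\fa(L)^{op}.
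\]
By Lemmas \ref{l:stable} and \ref{l:construct}, $(L,C)$ is a Raney extension. A prime $p\notin Y$ is not covered, so $\bwe^C A_p=\bwe^L A_p=p$, and $p$ is not a point.

Now let $q\in Y$, and consider the filter $F=L\sm\da q$. It is closed under strongly exact meets by \eqref{e:prime}. If $A_p\se F$ for a prime $p\notin Y$, then $q\notin A_p$ and $q\neq p$, so $\bwe^L A_p=p\in F$. Hence $F\in C$. Since $A_q\se F$ and $q\notin F$, in $C$ we have $F\leq\bwe^C A_q$ and $F\nleq q$. So $q$ is a point, and $\rpt(L,C)=Y$.

For $Y=\pt(L)$ the coframe just constructed is $\fse(L)^{op}$. Finally, every $A_p$ is exact by Lemma \ref{l:stable}(3), so its meet in $\fe(L)^{op}$ is its meet in $L$. The points of that extension are therefore the covered primes.
\end{proof}

\begin{remark}
In \cite{Sua}, Raney extensions of $L$ are compared by inclusion of the collections $C^*=\{L\cap\up c:c\in C\}$, and the two extensions named in Theorem \ref{t:interval} are shown to be the smallest and the largest. This can also be checked directly. For $C=\fa(L)^{op}$ we have $C^*=\fa(L)$, so it suffices to show that every Raney extension satisfies
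\[
\fe(L)\se C^*\se\fse(L).
\]
The second inclusion holds because $L\se C$ preserves finite meets and strongly exact meets. For the first, let $F\in\fe(L)$ and $c=\bwe^C F$, and suppose that $c\leq b\in L$. For every $u\in L$ the coframe law gives $\bwe^C(F\vee b\vee u)=b\vee u$. This element lies in $L$, so it is also the meet in $L$. Hence $F\vee b$ is an exact subset of $F$ with meet $b$, and so $b\in F$. Thus $F=L\cap\up c$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPP} R.~N. Ball, J. Picado and A. Pultr, \emph{Notes on exact meets and joins}, Appl. Categ. Structures 22 (2014), 699--714.

\bibitem{BP} B. Banaschewski and A. Pultr, \emph{Pointfree aspects of the $T_D$ axiom of classical topology}, Quaest. Math. 33 (2010), 369--385.

\bibitem{BH} G. Bezhanishvili and J. Harding, \emph{Raney algebras and duality for $T_0$-spaces}, Appl. Categ. Structures 28 (2020), 963--973.

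\bibitem{BRSW} G. Bezhanishvili, R. Raviprakash, A.~L. Suarez and J. Walters-Wayland, \emph{McKinsey--Tarski algebras and Raney extensions}, Appl. Categ. Structures 34 (2026); arXiv:2509.01233.

\bibitem{BL} G. Bruns and H. Lakser, \emph{Injective hulls of semilattices}, Canad. Math. Bull. 13 (1970), 115--118.

\bibitem{Jo} P.~T. Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

\bibitem{ML} S. Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Springer, 1998.

\bibitem{MPS} M.~A. Moshier, A. Pultr and A.~L. Suarez, \emph{Exact and strongly exact filters}, Appl. Categ. Structures 28 (2020), 907--920.

\bibitem{PP} J. Picado and A. Pultr, \emph{Frames and Locales: Topology without Points}, Birkh\"auser, 2012.

\bibitem{PT} H.-E. Porst and W. Tholen, \emph{Concrete dualities}, in: Category Theory at Work, Heldermann, 1991, 111--136.

\bibitem{PS} R. Prezado and A.~L. Suarez, \emph{A general framework for the faithful pointfree representation of $T_0$-spaces}, arXiv:2606.28691, 2026. Also circulated as \emph{The $T_D$-axiom as fiber-terminality in faithful pointfree representations of $T_0$-spaces}.

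\bibitem{Sua} A.~L. Suarez, \emph{Raney extensions: a pointfree theory of $T_0$ spaces based on canonical extension}, arXiv:2405.02990.

\bibitem{Sub} A.~L. Suarez, \emph{Raney extensions of frames: topological aspects}, arXiv:2405.13437, 2024.

\bibitem{Wh} P.~M. Whitman, \emph{Splittings of a lattice}, Amer. J. Math. 65 (1943), 179--196.

\end{thebibliography}

\end{document}
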